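\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\sw}{\mathit{sw}}
\newcommand{\Sy}{\mathfrak{S}}

\begin{document}
\title[Comparison formulas in all degrees]{Direct images of symmetric bundles and the formulas of Serre and Fr\"ohlich in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $Y$ be a scheme over $\Z[1/2]$, let $\pi:X\rightarrow Y$ be a finite \'etale covering and let $E$ be a symmetric bundle on $X$. We compute every Hasse--Witt invariant of $\pi_*E$ from those of $E$. The answer is the one predicted by topology, plus the product of the class $(2)$ with an explicit sum over the subsets of the fibres of cardinality $2,8,32,\dots$. The first summand contains Serre's term $(2)\cup(d)$. The others vanish over fields, and none of them can be omitted over schemes.

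We deduce all the Hasse--Witt invariants of the orthogonal representations of a finite \'etale group scheme over a field, and a version in all degrees of the Esnault--Kahn--Viehweg formula for coverings with odd ramification. For representations over $\Z[1/2]$ we give a closed expression for the higher spinor classes. We also show that, over schemes, the fourth invariant of a trace form is not determined by the permutation representation.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic different from $2$ and let $X$ be a finite \'etale $K$-scheme of discriminant $d$. Serre \cite{Serre} related the Hasse--Witt invariants $w_i$ of the trace form of $X$ to the Stiefel--Whitney classes $\sw_i$ of its permutation representation:
\begin{equation}\label{serre}
w_2(\Tr_X)=\sw_2(X)+(2)\cup(d).
\end{equation}
Fr\"ohlich \cite{Fro} extended (\ref{serre}) to twists of orthogonal representations, the last term becoming a spinor class. These results have been generalized in two directions. Over a field, Kahn \cite{Kahn} computed all the invariants of a trace form and of a transfer, and Jardine \cite{J2} defined spinor classes of higher degree. Over a scheme, the formulas of degree $1$ and $2$ were obtained in \cite{EKV} and \cite{CNET}, also for coverings with odd ramification. Cassou-Nogu\`es, Chinburg, Morin and Taylor \cite{CCMT} then derived the twisting formulas of degree $1$ and $2$ from universal identities in the cohomology of a classifying topos.

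The purpose of this paper is to treat all degrees and all base schemes together. The formulas known over fields do not survive this passage. Their proofs use relations, such as $x\cup x=(-1)\cup x$ in degree $1$, which fail on a general scheme, and new terms appear.

In Section 2 we collect the operations needed to state the result. Cohomology always has coefficients in $\Z/2\Z$. A finite \'etale covering $X\rightarrow Y$ of degree $n$ has a multiplicative norm
$$N_X:H^r(X)\longrightarrow H^{rn}(Y).$$
It also applies to homogeneous polynomials in a variable $t$ of degree $1$, because $H^*(Y)[t]=H^*(Y\times B_{\Z/2\Z})$. Let $p_m:Y_m\rightarrow Y$ be the covering which parametrizes the subsets with $m$ elements of the fibres of $X$. We have
$$X\times_YY_m=S_m\sqcup S'_m,$$
where $S_m$ is the universal subset and $S'_m$ is its complement. We put
$$\varepsilon_m=\sw_{m-1}(S_m)\in H^{m-1}(Y_m),\qquad \mathcal M=\{2^k,\ k\mbox{ odd}\}=\{2,8,32,\dots\}.$$

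Section 3 deals with symmetric bundles. For such a bundle $E$ of rank $r$ we write
$$W(E)=t^r+w_1(E)t^{r-1}+\dots+w_r(E),$$
and $W'(E)$ is the derivative of this polynomial with respect to $t$. Our main result, proved in Section 4, is the following Riemann--Roch formula.

\begin{thm}\label{main}
Let $Y$ be a scheme, or a Deligne--Mumford stack, over $\Z[1/2]$. Let $\pi:X\rightarrow Y$ be finite \'etale of degree $n$ and let $E$ be a symmetric bundle of rank $r\geq1$ on $X$. Then, in $H^*(Y)[t]$,
$$W(\pi_*E)=N_X\big(W(E)\big)+(2)\cup\sum_{m\in\mathcal M}p_{m*}\Big(\varepsilon_m\cup N_{S_m}\big(W'(E)\big)\cup N_{S'_m}\big(W(E)\big)\Big).$$
\end{thm}

For real vector bundles on a topological space only the first term occurs (see \cite{FM}). The content of the theorem is therefore the second term.

The other two results of Section 4 concern an orthogonal representation $\rho:G\rightarrow{\bf O}(q)$. As in \cite{CCMT}, it is a symmetric bundle $(V,q,\rho)$ on $B_G$, and the invariants of all its Fr\"ohlich twists are pulled back from the coefficients of one polynomial $W(q,\rho)\in H^*(B_G)[t]$. Theorem \ref{main} expresses this polynomial through classes of degree $1$ and $2$, whether or not $G$ is constant.

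\begin{thm}\label{fields}
Let $K$ be a field of characteristic different from $2$ and let $(V,q,\rho)$ be an orthogonal representation of a finite \'etale $K$-group scheme $G$. There exist finite \'etale coverings
$$X\stackrel{\pi}{\longrightarrow}Y\stackrel{h}{\longrightarrow}B_G,$$
with $h$ of odd degree, and an isometry $h^*V\simeq L\perp\pi_*E$, where $L$ has rank at most $1$ and $E$ has rank $2$. If $a=w_1(E)$ and $P=t^2+at+w_2(E)$, then
$$W(q,\rho)=h_*\Big(W(L)\cup\Big[N_X(P)+(2)\cup\sum_{m\in\mathcal M}p_{m*}\big(\varepsilon_m\cup N_{S_m}(a)\cup N_{S'_m}(P)\big)\Big]\Big).$$
\end{thm}

For representations over $\Z[1/2]$ there is a formula which involves no choice. Let $G$ be a finite group acting on a symmetric bundle $(V,q)$ over $\Z[1/2]$. Write $V_\R=V^+\perp V^-$, where $V^+$ and $V^-$ are $G$-stable and are respectively positive and negative definite. Let $\Lambda$ be the finite $G$-set of lines of $V/3V$ on which $q$ takes the value $-1$. The stabilizer of such a line acts on it by a sign, which gives a class $x\in H^1_G(\Lambda)$. We denote by $s_i(\rho)\in H^i(G)$ the transfer of $x^i$ and we put
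$$\sigma(\rho)=\sum_{i\geq0}s_i(\rho)\,t^{-i-1}.$$
For a real representation $U$ of dimension $u$ we write $\SW(U)=\sum \sw_i(U)t^{u-i}$.

\begin{thm}\label{lattices}
In the cohomology of $B_G$ over $\Z[1/2]$ we have
\begin{multline*}
W(q,\rho)=\SW(V^+)\cdot \SW(V^-)\big(t+(-1)\big)\\
+(2)\cup\big[\SW(V_\R)\,\sigma(\rho)+\SW(V^+)\,\SW'(V^-)\big].
\end{multline*}
In particular, if $q$ is positive definite, then $W(q,\rho)=\SW(V_\R)\big(1+(2)\cup\sigma(\rho)\big)$.
\end{thm}

Here $\SW(V^-)(t+(-1))$ is obtained by substituting $t+(-1)$ for $t$.

Section 5 draws the consequences. We obtain Serre's formula in every degree over every base (Corollary \ref{cor-serre}) and recover Kahn's formula over fields. We show that every term is needed, and that two coverings with the same permutation representation may have trace forms with different $w_4$ (Proposition \ref{sharp}). We then pass to Fr\"ohlich twists (Corollary \ref{cor-twist}) and to coverings of Dedekind schemes with odd ramification (Corollary \ref{cor-ekv}).

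Several of the tools are classical. Checking a universal identity on small subgroups is the method by which Serre proved (\ref{serre}); see also \cite{Snaith}. The detection theorem that we use is Quillen's \cite{Quillen}. The use of $\R$ and $\F_3$ to study $\Z[1/2]$ comes from \cite{DF}, and the cohomology of the finite orthogonal groups, from which the classes $s_i(\rho)$ are pulled back, is computed in \cite{FP}. The limits of the paper are the following. Theorem \ref{fields} is proved only over a field, and ramified coverings are treated only in dimension one. We prove nothing about morphisms of positive relative dimension, for which Saito \cite{Saito} proposed an analogue of (\ref{serre}); see also \cite{Pal}.

An appendix contains a lemma on invariant maximal tori.

\tableofcontents

\section{Coverings and the classifying topos of a finite group}

\subsection{Conventions}
A \emph{base} is a Deligne--Mumford stack over $\Z[1/2]$, and $H^*(Y)$ denotes its \'etale cohomology with coefficients in $\Z/2\Z$. Besides schemes, we shall only meet quotients $[Z/G]$ by finite groups and, in \ref{odd}, root stacks. The cohomology of $[Z/G]$ is that of the topos $B_G/Z$ (see \cite{CCMT}, Section 3). A \emph{covering} is a representable finite \'etale morphism of constant degree.

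For a finite group $G$ we write $B_G=[\Spec\Z[1/2]/G]$. Since the coefficients form a field, for any base $Y$ there is a K\"unneth isomorphism
\begin{equation}\label{kunneth}
H^*(Y\times B_G)\simeq H^*(Y)\otimes H^*(G),
\end{equation}
natural in $Y$ and in $G$. For $G=\Z/2\Z$ the right-hand side is $H^*(Y)[t]$.

A unit $u$ has a Kummer class $(u)\in H^1$. The ring $H^*(\Z[1/2])$ has a basis formed by $(2)$ and the powers $(-1)^i$, $i\geq0$ (see \cite{DF}), and
\begin{equation}\label{two}
(2)\cup(2)=(2)\cup(-1)=0.
\end{equation}

\subsection{Transfers and norms}
A covering $\pi:X\rightarrow Y$ of degree $n$ has a transfer $\pi_*:H^r(X)\rightarrow H^r(Y)$. It commutes with base change and satisfies the projection formula.

We recall the definition of the norm. Let $\alpha\in H^r(X)$ with $r\geq1$, and let $K_r$ be the Eilenberg--Mac Lane space $K(\Z/2\Z,r)$. The pair $(X,\alpha)$ is classified by a map from $Y$ to the constant simplicial sheaf attached to the Borel construction $(K_r^n)_{h\Sy_n}$. This space carries Steenrod's $n$-th external power of the fundamental class, of degree $rn$, and $N_X(\alpha)$ is its pull-back to $Y$. In degree $0$ the norm is the product over the fibres.

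The norm commutes with base change and is the identity when $n=1$. It satisfies
$$N_{X_1\sqcup X_2}=N_{X_1}\cup N_{X_2},\qquad N_X(\alpha\cup\beta)=N_X(\alpha)\cup N_X(\beta).$$
For a subgroup $H\subset G$, and for classes coming from $H^*(H)$, the norm of the covering $B_H\rightarrow B_G$ is the Evens norm. We use two of its standard properties (\cite{Evens}, Chapter 6, and \cite{FM}):
\begin{itemize}
\item[(N1)] the norm of the top Stiefel--Whitney class of a real representation of $H$ is the top class of the induced representation;
\item[(N2)] if $H$ is normal and $\alpha$, $\beta$ have the same degree, then $N(\alpha+\beta)+N(\alpha)+N(\beta)$ is a sum of transfers from proper subgroups of $G$.
\end{itemize}
The classes $\sw_i(X)$ are pulled back from the permutation representation of $\Sy_n$. By (N1),
\begin{equation}\label{normt}
N_X(t)=\sum_i \sw_i(X)\,t^{n-i}.
\end{equation}
In particular $\varepsilon_m$ is the coefficient of $t$ in $N_{S_m}(t)$. The polynomial (\ref{normt}) is divisible by $t$ when $n\geq1$. Hence
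\begin{equation}\label{epsvanish}
\sw_{m-1}(S)=0\quad\mbox{if $S$, of degree $m$, is a disjoint union of two coverings of positive degree.}
\end{equation}

\subsection{Elementary abelian groups}
Let $A$ be an elementary abelian $2$-group and let $C$ be a subgroup of index $2^k$. We identify characters with classes of degree $1$ and put
$$f(T)=\prod_{\chi\in(A/C)^\vee}(T+\chi),\qquad e=\prod_{\chi\in(A/C)^\vee,\ \chi\neq0}\chi .$$

\begin{lem}\label{abelian}
\begin{itemize}
\item[i)] If $k>0$, the transfer $H^*(B_C)[t]\rightarrow H^*(B_A)[t]$ is zero.
\item[ii)] The norm $N:H^*(C)[t]\rightarrow H^*(A)[t]$ is additive on homogeneous elements of the same degree. For any character $\lambda$ of $A$ we have $N(t+\lambda_{|C})=f(t+\lambda)$.
\item[iii)] The derivative of $f$ is the constant $e$.
\end{itemize}
\end{lem}

\begin{proof}
Restriction from $A$ to $C$ is surjective, and the transfer of a restricted class is $2^k$ times that class. This proves i). Statement ii) follows from i), (N1) and (N2), applied to $C\times\Z/2\Z\subset A\times\Z/2\Z$. The roots of $f$ form an $\F_2$-vector space, so $f$ is an additive polynomial. Its derivative is therefore the coefficient of $T$, which is $e$.
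\end{proof}

\subsection{Detection}
We say that a finite group $G$ is \emph{detected} if $H^*(G)\rightarrow\prod_AH^*(A)$ is injective, where $A$ runs over the elementary abelian $2$-subgroups. By (\ref{kunneth}) the map $H^*(Y\times B_G)\rightarrow\prod_AH^*(Y\times B_A)$ is then injective for every base $Y$.

Products of detected groups are detected, and so is any group which has a detected subgroup of odd index. Quillen proved that $G\wr\Z/2\Z$ is detected whenever $G$ is (\cite{Quillen}, Section 3). Since a Sylow $2$-subgroup of $\Sy_n$ is a product of iterated wreath products of $\Z/2\Z$, we obtain:

\begin{lem}\label{detect}
The group $(\Z/2\Z)^r\wr\Sy_n$ is detected.
\end{lem}

\begin{lem}\label{detect3}
The orthogonal group of a non-degenerate quadratic form over $\F_3$ is detected.
\end{lem}

\begin{proof}
The form is $\langle1,\dots,1\rangle$ or $\langle1,\dots,1,-1\rangle$, of rank $n$ say. Put $D_n=\Z/2\Z\wr\Sy_n$. The orthogonal group contains $D_n$ in the first case and $D_{n-1}\times\Z/2\Z$ in the second. It suffices to see that these subgroups have odd index.

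Let $v$ be the $2$-adic valuation. We have
$$v(9^i-1)=3+v(i),\qquad v(3^l-(-1)^l)=2+v(l),\qquad v(3^l+(-1)^l)=1.$$
By the usual order formulas, the order of the orthogonal group has valuation $3l+1+v(l!)$ if $n=2l+1$. If $n=2l$, the valuation is $3l+v(l!)$ in the first case and $3l-1+v((l-1)!)$ in the second. As $v(|D_n|)=n+v(n!)$, these are also the valuations of the orders of the subgroups.
\end{proof}

\section{Invariants of symmetric bundles}

\subsection{The Hasse--Witt polynomial}
A symmetric bundle on a base $Y$ is a vector bundle with a non-degenerate symmetric bilinear form. Its invariants $w_i\in H^i(Y)$ are the pull-backs of Jardine's universal classes (\cite{J1}; \cite{EKV}, Section 1; \cite{CCMT}, Section 4). They satisfy
$$W(E_1\perp E_2)=W(E_1)\,W(E_2).$$
A symmetric bundle $L$ of rank $1$ is the same thing as a $\Z/2\Z$-torsor, and $w_1(L)$ is the class of this torsor. Thus $w_1$ is additive on tensor products of bundles of rank $1$, and $w_1(\langle u\rangle)=(u)$. We use the same letter for a character $\chi:G\rightarrow\Z/2\Z$ and for the bundle on $B_G$ given by the form $\langle1\rangle$ with $G$ acting through $\chi$.

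\subsection{Direct images}
Let $\pi:X\rightarrow Y$ be a covering and let $(E,b)$ be a symmetric bundle on $X$. We give $\pi_*E$ the form $\Tr\circ\, b$. This construction commutes with base change. The trace form is $\Tr_X=\pi_*\langle1\rangle$, and for a symmetric bundle $F$ on $Y$ there is an isometry
\begin{equation}\label{proj}
\pi_*\pi^*F\simeq F\otimes\Tr_X.
\end{equation}

\subsection{A splitting principle along a covering}
We need to diagonalize a bundle on $X$ by a base change made on $Y$.

\begin{prop}\label{split}
Let $X\rightarrow Y$ be a covering and let $E$ be a symmetric bundle of rank $r$ on $X$. There is a morphism $g:Y'\rightarrow Y$ such that $g^*:H^*(Y)\rightarrow H^*(Y')$ is injective and the pull-back of $E$ to $X\times_YY'$ is an orthogonal sum of bundles of rank $1$.
\end{prop}

\begin{proof}
By induction it is enough to split off one summand of rank $1$ when $r\geq2$. Let $U\rightarrow X$ be the complement of the quadric of isotropic lines in the bundle of lines of $E$. It is affine over $X$, and its tautological line $L$ is an orthogonal summand of $E_U$. Let $g:Y'\rightarrow Y$ be the Weil restriction of $U$ along $X\rightarrow Y$. The covering $X'=X\times_YY'$ maps to $U$, so $L$ splits off on $X'$. It remains to prove that $g^*$ is injective.

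Let $n$ be the degree of $X$, and let $U_0\subset{\bf P}^{r-1}_{\Z[1/2]}$ be the complement of the quadric $\sum x_i^2=0$. \'Etale locally on $Y$ we have $Y'\simeq U_0^n\times Y$. The scheme $U_0^n$ is the complement of a relative normal crossings divisor in a smooth and proper $\Z[1/2]$-scheme. Hence the sheaves $R^ig_*\Z/2\Z$ are locally constant and commute with base change (\cite{SGA}, Th.\ finitude, Appendice). Their stalks are the cohomology groups of $U_0({\bf C})^n$, a space which retracts onto ${\bf P}^{r-1}(\R)^n$.

Put $d=n(r-1)$. It follows that $R^ig_*\Z/2\Z=0$ for $i>d$ and that $R^dg_*\Z/2\Z=\Z/2\Z$. The class $w_1(L)$ restricts to the generator of $H^1({\bf P}^{r-1}(\R))$. Therefore
$$c=N_{X'}\big(w_1(L)^{r-1}\big)\in H^d(Y')$$
restricts to the generator on each geometric fibre of $g$. So the composite
$$\Z/2\Z\stackrel{c}{\longrightarrow}Rg_*\Z/2\Z\,[d]\longrightarrow R^dg_*\Z/2\Z=\Z/2\Z$$
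is the identity. Thus $y\mapsto g^*(y)\cup c$ is injective, and so is $g^*$.
\end{proof}

Taking $X=Y$, we see that $W(E\otimes L)$ is obtained from $W(E)$ by substituting $t+w_1(L)$ for $t$, for any $L$ of rank $1$.

\section{Universal comparison formulas}

\subsection{Direct images}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides of the formula commute with base change. We proceed in four steps.

\medskip
\noindent{\bf Step 1: Reduction to an elementary abelian group.}
\medskip

By Proposition \ref{split} we may suppose that $E=L_1\perp\dots\perp L_r$, with each $L_i$ of rank $1$. The data $(X,L_1,\dots,L_r)$ consist of a covering of degree $n$ and a $(\Z/2\Z)^r$-torsor on it. They amount to a torsor on $Y$ under the constant group $G=(\Z/2\Z)^r\wr\Sy_n$. It is therefore enough to treat the universal case $Y=B_G$. By Lemma \ref{detect} we may then restrict to $Y=B_A$, where $A\subset G$ is elementary abelian.

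Now $X$ is the covering attached to the $A$-set $\Omega=\{1,\dots,n\}$. An orbit $O\simeq A/C$ gives a component $\pi_O:B_C\rightarrow B_A$, on which each $L_i$ is a character of $C$. We extend these characters to characters $\lambda_1,\dots,\lambda_r$ of $A$, which depend on $O$. Write $|O|=2^{k_O}$, let $f_O$ and $e_O$ be as in Lemma \ref{abelian}, and put
$$P_O=\prod_{i=1}^rf_O(t+\lambda_i).$$

\medskip
\noindent{\bf Step 2: The left-hand side.}
\medskip

The trace form of $\pi_O$ is the module of functions $A/C\rightarrow\Z[1/2]$, with the form $\sum_a\varphi(a)\psi(a)$. The characters of $A/C$ are an orthogonal basis of this module, and each has square length $2^{k_O}$. By (\ref{proj}),
$$\pi_{O*}E\simeq\mathop{\perp}_{i=1}^r\ \mathop{\perp}_{\chi\in(A/C)^\vee}\langle2^{k_O}\rangle\otimes\lambda_i\otimes\chi.$$
Since $(2)\cup(2)=0$, we get
$$W(\pi_{O*}E)=P_O\big(t+k_O(2)\big)=P_O+k_O\,(2)\cup P'_O.$$
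Multiplying over the orbits, and using $(2)\cup(2)=0$ again, we find
\begin{equation}\label{left}
W(\pi_*E)=\prod_OP_O+(2)\cup\sum_{|O|\in\mathcal M}P'_O\prod_{O'\neq O}P_{O'}.
\end{equation}

\medskip
\noindent{\bf Step 3: Two norms.}
\medskip

On the component attached to $O$ we have
$$W(E)=\prod_i(t+\lambda_i),\qquad W'(E)=\sum_i\prod_{j\neq i}(t+\lambda_j).$$
By Lemma \ref{abelian} ii) their norms are $P_O$ and $\sum_i\prod_{j\neq i}f_O(t+\lambda_j)$. By Lemma \ref{abelian} iii), the product of the latter with $e_O$ is the derivative of $P_O$. Thus
\begin{equation}\label{norms}
N_O\big(W(E)\big)=P_O,\qquad e_O\cup N_O\big(W'(E)\big)=P'_O.
\end{equation}

\medskip
\noindent{\bf Step 4: The right-hand side.}
\medskip

By (\ref{norms}) we have $N_X(W(E))=\prod_OP_O$. The covering $Y_m$ is attached to the $A$-set of subsets $S\subset\Omega$ with $m$ elements, so $p_{m*}$ is a sum of transfers from the stabilizers of such subsets. By Lemma \ref{abelian} i), only the $A$-stable subsets contribute.

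If a stable subset $S$ contains at least two orbits, then $\varepsilon_m$ vanishes on the corresponding component, by (\ref{epsvanish}). If $S$ is a single orbit $O$, then $\varepsilon_m$ is the coefficient of $t$ in $f_O(t)$, namely $e_O$. By (\ref{norms}) the contribution of $S$ is then $P'_O\prod_{O'\neq O}P_{O'}$. Summing over $m\in\mathcal M$ gives (\ref{left}).
\end{proof}

\subsection{Orthogonal representations over a field}

\begin{proof}[Proof of Theorem \ref{fields}]
Choose a finite Galois extension $K'/K$ over which $G$ is constant and put $\Pi=G(K')\rtimes\mathrm{Gal}(K'/K)$. Then $B_G=[\Spec K'/\Pi]$. Our symmetric bundle is the quadratic space $V'=V\otimes_KK'$ with its semilinear action of $\Pi$. Let $\Sigma$ be a Sylow $2$-subgroup of $\Pi$ and let $Y=[\Spec K'/\Sigma]$. The covering $h:Y\rightarrow B_G$ has odd degree.

By Lemma \ref{torus}, the group ${\bf SO}(V')$ has a maximal torus $T$ which is stable under $\Sigma$. We obtain a $\Sigma$-stable decomposition $V'=L\perp V_1$, where $L$ is the space of $T$-invariants and has dimension at most $1$. Let $\mathcal A$ be the set of self-adjoint endomorphisms of $V_1$ which commute with $T$.

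Over a separable closure, $V_1$ is an orthogonal sum of hyperbolic planes, one for each pair of opposite weights of $T$. The weights are distinct, so the elements of $\mathcal A$ become the endomorphisms which are scalar on each plane. Hence $\mathcal A$ is an \'etale $K'$-algebra and $V_1$ is free of rank $2$ over it.

For $y,z\in V_1$ there is a unique $b(y,z)\in\mathcal A$ such that
$$\Tr_{\mathcal A/K'}\big(\alpha\, b(y,z)\big)=q(\alpha y,z)\quad\mbox{for all }\alpha\in\mathcal A.$$
The form $b$ is $\mathcal A$-bilinear, symmetric and non-degenerate, and it is $\Sigma$-equivariant by uniqueness. It defines a symmetric bundle $E$ of rank $2$ on $X=[\Spec\mathcal A/\Sigma]$, with $\pi_*E=V_1$.

We have $W(E)=P$ and $W'(E)=a$. Since $h$ has odd degree, $h_*h^*$ is the identity. The formula now follows from Theorem \ref{main}.
\end{proof}

\subsection{Higher spinor classes}

\begin{proof}[Proof of Theorem \ref{lattices}]
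By (\ref{kunneth}) we may write, in a unique way,
$$W(q,\rho)=\sum_{i\geq0}(-1)^i\cup a_i+(2)\cup b,\qquad a_i,\,b\in H^*(G)[t],$$
where $(-1)^i$ is the $i$-th power of the class $(-1)$. We determine the $a_i$ over $\R$ and then $b$ over $\F_3$.

\medskip
\noindent{\bf Step 1: The real place.}
\medskip

\'Etale cohomology over $\R$ is the equivariant cohomology of the complex points for complex conjugation. The compact group ${\bf O}(n)(\R)$ is fixed by conjugation and is an equivariant deformation retract of ${\bf O}(n)({\bf C})$. So the cohomology of $B_{{\bf O}(n)}$ over $\R$ is $H^*(BO(n))\otimes H^*(\R)$. The universal Hasse--Witt classes correspond to the Stiefel--Whitney classes, because they have the same restriction to the diagonal subgroup and this restriction is injective.

Hence $W(V^+)=\SW(V^+)$ over $\R$. The space $V^-$ is the tensor product of $\langle-1\rangle$ with a positive definite space. As $(2)=0$ over $\R$, we obtain
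$$\sum_i(-1)^i\cup a_i=\SW(V^+)\cdot\SW(V^-)\big(t+(-1)\big).$$
The class $(-1)$ generates the polynomial ring $H^*(\R)$, so this determines the $a_i$. In particular
\begin{equation}\label{a01}
a_0=\SW(V_\R),\qquad a_1=\SW(V^+)\,\SW'(V^-).
\end{equation}

\medskip
\noindent{\bf Step 2: Representations over $\F_3$.}
\medskip

We have $H^*(\F_3)=\F_2[u]/(u^2)$, where $u=(-1)=(2)$. Let $M$ be an orthogonal representation of a finite group $G$ over $\F_3$. Write $W(M)=c+u\cup d$ with $c,d\in H^*(G)[t]$, and define $\sigma(M)$ as in the Introduction. We claim that
\begin{equation}\label{f3}
d=c\cdot\sigma(M).
\end{equation}
The three classes are natural in $G$. We may therefore take for $G$ the full orthogonal group of $M$ and then, by Lemma \ref{detect3}, an elementary abelian group $A$.

Decompose $M$ as the orthogonal sum of its eigenspaces $M_\chi$, of dimensions $n_\chi$. Put $\delta_\chi=1$ if $M_\chi$ has determinant $-1$, and $\delta_\chi=0$ otherwise. Diagonalizing each $M_\chi$, we find
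$$c=\prod_\chi(t+\chi)^{n_\chi},\qquad d=c\sum_\chi\frac{\delta_\chi}{t+\chi}.$$
By Lemma \ref{abelian} i), only the lines fixed by $A$ contribute to $\sigma(M)$. Thus
$$\sigma(M)=\sum_\chi\frac{\nu_\chi}{t+\chi},$$
where $\nu_\chi$ is the number of lines of $M_\chi$ on which the form takes the value $-1$. Choose an orthogonal basis of $M_\chi$. The $2$-group of sign changes permutes these lines, and the only lines of $M_\chi$ that it fixes are the coordinate axes. Hence $\nu_\chi$ has the parity of the number of diagonal entries equal to $-1$, which is that of $\delta_\chi$. This proves (\ref{f3}).

\medskip
\noindent{\bf Step 3: Conclusion.}
\medskip

For $M=V/3V$ we have $c=a_0$ and $d=a_1+b$. By (\ref{f3}), $b=a_0\,\sigma(\rho)+a_1$. Together with (\ref{a01}) this proves the theorem.
\end{proof}

\section{Consequences of the main theorem}

\subsection{Serre's formula}
For $E=\langle1\rangle$ we have $W(E)=t$ and $W'(E)=1$. In view of (\ref{normt}), Theorem \ref{main} gives the following.

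\begin{cor}\label{cor-serre}
For any covering $X$ of a base $Y$ and any $i\geq0$ we have
$$w_i(\Tr_X)=\sw_i(X)+(2)\cup\sum_{m\in\mathcal M}p_{m*}\big(\sw_{m-1}(S_m)\cup\sw_{i-m}(S'_m)\big).$$
\end{cor}

Restricting to a transposition, one sees that $p_{2*}(\varepsilon_2)=\sw_1(X)$. So the case $i=2$ is (\ref{serre}).

\subsection{Comparison with the case of fields}
Suppose that $Y$ is the spectrum of a field. A cohomological invariant of \'etale algebras is zero if it vanishes on all products of algebras of rank at most $2$ (\cite{GMS}, Theorem 24.9). By (\ref{epsvanish}) it follows that $\varepsilon_m=0$ for $m\geq8$.

On $Y_2$ the total classes satisfy $\sw(X)=(1+\varepsilon_2)\,\sw(S'_2)$. Moreover $(2)\cup\varepsilon_2^2=(2)\cup(-1)\cup\varepsilon_2=0$, by (\ref{two}). Corollary \ref{cor-serre} therefore reduces to
$$w(\Tr_X)=\sw(X)\cup\big(1+(2)\cup(d)\big),$$
which is Kahn's formula \cite{Kahn}. Over schemes no such simplification is possible.

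\begin{prop}\label{sharp}
\begin{itemize}
\item[i)] For each $m\in\mathcal M$ there is a covering of a smooth $\Q$-variety for which the term of index $m$ in Corollary \ref{cor-serre} is non-zero in degree $m$, while all the other terms of the sum vanish.
\item[ii)] There are two coverings $X_1$ and $X_2$ of degree $6$ of a smooth $\Q$-variety whose rational permutation representations are isomorphic and for which $w_4(\Tr_{X_1})\neq w_4(\Tr_{X_2})$.
\end{itemize}
\end{prop}

\begin{proof}
Let $A$ be a finite group and let $U$ be the free locus in a representation of $A$ over $\Q$. If the complement of $U$ has large codimension, then $H^i(B_A\times\Spec\Q)\rightarrow H^i(U/A)$ is injective in any prescribed range of degrees, by purity. So it suffices to give examples over $B_A\times\Spec\Q$.

i) Let $A$ be elementary abelian of order $m$, acting on itself by translation. By Step 4 of the proof of Theorem \ref{main}, the only contribution to the sum is $(2)\cup\prod_{\chi\neq0}\chi$. It is non-zero by (\ref{kunneth}).

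ii) Let $A=(\Z/2\Z)^2$, with non-trivial characters $\chi_1,\chi_2,\chi_3$. Let $X_1$ consist of one free orbit and two fixed points, and let $X_2=\bigsqcup_iA/\ker\chi_i$. Both permutation representations are the sum of three trivial characters and of $\chi_1,\chi_2,\chi_3$. No orbit of $X_1$ has its cardinality in $\mathcal M$. By (\ref{left}),
$$W(\Tr_{X_1})+W(\Tr_{X_2})=(2)\cup\sum_i\chi_i\prod_{j\neq i}t(t+\chi_j)=(2)\cup\chi_1\chi_2\chi_3\,t^2,$$
where we have used $\chi_1+\chi_2+\chi_3=0$. Thus the two classes $w_4$ differ by $(2)\cup\chi_1\chi_2\chi_3$, which is non-zero.
\end{proof}

\subsection{Fr\"ohlich twists}
A $G$-torsor $Z$ on a base $Y$ defines a morphism $z:Y\rightarrow B_G$, and the twist $(V_Z,q_Z)$ is the pull-back of $(V,q,\rho)$ along $z$ (see \cite{CCMT}, Section 6). Hence $W(q_Z)=z^*W(q,\rho)$, and Theorems \ref{fields} and \ref{lattices} give all the invariants of $q_Z$. We write out the positive definite case.

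\begin{cor}\label{cor-twist}
Let a finite group $G$ act on a positive definite symmetric bundle $(V,q)$ over $\Z[1/2]$. For any $G$-torsor $Z$ on any base and any $i\geq0$,
$$w_i(q_Z)=z^*\sw_i(V_\R)+(2)\cup z^*\Big(\sum_{j+l=i-1}s_j(\rho)\cup\sw_l(V_\R)\Big).$$
\end{cor}

Here $w_1(q)=s_0(\rho)\,(2)$ and $w_2(q)=0$. For $i=2$ we therefore recover Fr\"ohlich's formula, with $(2)\cup s_1(\rho)$ as the spinor class.

\subsection{Odd ramification}\label{odd}
Let $Y$ be a connected Dedekind scheme over $\Z[1/2]$. Let $\pi:X\rightarrow Y$ be a finite flat morphism of Dedekind schemes which is generically \'etale and tamely ramified, and whose ramification indices $e_x$ are odd. The inverse different has a square root, and the trace makes
$$E=\pi_*\mathcal D_{X/Y}^{-1/2}$$
a symmetric bundle on $Y$. Let $\omega\in H^2(Y)$ be the class of the divisor $\sum_x\frac{e_x^2-1}{8}\,\pi_*[x]$.

For each branch point $y$ let $n_y$ be the least common multiple of the indices above $y$. Let $\mathcal Y\rightarrow Y$ be the stack obtained by extracting an $n_y$-th root $\Delta_y$ of each divisor $[y]$. Its stabilizers have odd order, so $H^*(\mathcal Y)=H^*(Y)$. By Abhyankar's lemma the normalization $\mathcal X$ of $X\times_Y\mathcal Y$ is a covering of $\mathcal Y$. Corollary \ref{cor-serre} thus computes $W(\Tr_{\mathcal X})$ in $H^*(Y)[t]$.

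\begin{cor}\label{cor-ekv}
In $H^*(Y)((t^{-1}))$ we have
$$W\big(\pi_*\mathcal D_{X/Y}^{-1/2}\big)=W(\Tr_{\mathcal X})\cdot\Big(1+\frac{\omega}{t\,(t+(-1))}\Big).$$
\end{cor}

In degree $2$ this is the theorem of Esnault, Kahn and Viehweg \cite{EKV}, which extends \cite{Serre2}. The comparison of lattices used below is also theirs.

\begin{proof}
Put $s=t(t+(-1))$. For a vector bundle $M$ of rank $n$ put $C(M)=\sum c_i(M)s^{n-i}$, where the $c_i$ are the Chern classes modulo $2$. A symmetric bundle with a Lagrangian subbundle $M$ has Hasse--Witt polynomial $C(M)$ (\cite{EKV}, Proposition 5.5). This is a universal identity, so it holds on stacks as well.

On $\mathcal Y$ the bundles $E$ and $F=\Tr_{\mathcal X}$ are lattices in the same quadratic space. Their intersection $M$, embedded diagonally, is a Lagrangian subbundle of $E\perp(-F)$. Likewise $F$ is a Lagrangian subbundle of $F\perp(-F)$. All the polynomials involved are monic, hence invertible, and we get
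\begin{equation}\label{ratio}
W(E)\,W(F)^{-1}=C(M)\,C(F)^{-1}.
\end{equation}

We compute the length of $F/M$ at $\Delta_y$ after strict henselization. Let $\tau$ be a local equation of $\Delta_y$. A point of $X$ of index $e$ has a uniformizer $v$ with $v^e=\tau^{n_y}$. Put $\zeta=v\tau^{-n_y/e}$. The corresponding summands of $F$ and $E$ have the bases
$$\zeta^j\qquad\mbox{and}\qquad v^j=\tau^{jn_y/e}\zeta^j,\qquad |j|\leq\frac{e-1}{2}.$$
This point therefore contributes $\frac{n_y}{e}\cdot\frac{e^2-1}{8}$ to the length, and $n_y/e$ is odd.

The sheaf $F/M$ has a composition series whose factors are of the form $\mathcal O(j\Delta_y)/\mathcal O((j-1)\Delta_y)$. Since $n_y$ is odd, $\Delta_y$ and $[y]$ have the same class modulo $2$. Any product $[y]\cup[y']$ vanishes, because the first class is supported at $y$ and the second is zero on a Zariski neighbourhood of $y$. So each composition factor has total Chern class $1+[y]$.

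It follows that $c(F)=c(M)(1+\omega)$ and that $\omega^2=0$. The right-hand side of (\ref{ratio}) is thus $1+\omega/s$.
\end{proof}

\section{Appendix}

\subsection{Invariant maximal tori}
The following lemma is a semilinear version of a theorem of Borel and Serre \cite{BS}.

\begin{lem}\label{torus}
Let a finite $2$-group $\Sigma$ act on a field $K'$ of characteristic different from $2$, and semilinearly on a connected reductive $K'$-group $H$. Then $H$ has a maximal torus which is stable under $\Sigma$.
\end{lem}

\begin{proof}
We use the following result of Steinberg (see \cite{DM}, Th\'eor\`eme 1.8). If $z$ is a semisimple automorphism of $H$, then $(H^z)^\circ$ is reductive, and the centralizer in $H$ of any maximal torus of $(H^z)^\circ$ is a maximal torus of $H$.

We argue by induction on $\dim H$. Let $\Sigma_0$ be the subgroup which acts trivially on $K'$, and let $\Sigma_1\subset\Sigma_0$ be the subgroup which also acts trivially on $H$. Both are normal in $\Sigma$.

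If $\Sigma_1=\Sigma_0$, the action is a Galois descent datum. Then $H$ is defined over the fixed field of $\Sigma$, and any maximal torus defined over that field will do.

Otherwise $\Sigma_0/\Sigma_1$ is a non-trivial normal subgroup of the $2$-group $\Sigma/\Sigma_1$, so it contains a central element $z$ of order $2$. This element is a non-trivial semisimple $K'$-automorphism of $H$. The group $(H^z)^\circ$ is stable under $\Sigma$ and has smaller dimension than $H$. By induction it has a stable maximal torus, and the centralizer of this torus in $H$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A. Borel, J.-P. Serre, \emph{Sur certains sous-groupes des groupes de Lie compacts}, Comment. Math. Helv. 27 (1953).

\bibitem{CCMT} Ph. Cassou-Nogu\`es, T. Chinburg, B. Morin, M. J. Taylor, \emph{The classifying topos of a group scheme and invariants of symmetric bundles}, Proc. London Math. Soc. 109 (2014).

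\bibitem{CNET} Ph. Cassou-Nogu\`es, B. Erez, M. J. Taylor, \emph{Twists of symmetric bundles}, Proc. London Math. Soc. 95 (2007).

\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{DM} F. Digne, J. Michel, \emph{Groupes r\'eductifs non connexes}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem{DF} W. G. Dwyer, E. M. Friedlander, \emph{Conjectural calculations of general linear group homology}, Contemp. Math. 55 (1986).

\bibitem{EKV} H. Esnault, B. Kahn, E. Viehweg, \emph{Coverings with odd ramification and Stiefel--Whitney classes}, J. reine angew. Math. 441 (1993).

\bibitem{Evens} L. Evens, \emph{The cohomology of groups}, Oxford University Press, 1991.

\bibitem{FP} Z. Fiedorowicz, S. Priddy, \emph{Homology of classical groups over finite fields and their associated infinite loop spaces}, Lecture Notes in Math. 674, Springer, 1978.

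\bibitem{Fro} A. Fr\"ohlich, \emph{Orthogonal representations of Galois groups, Stiefel--Whitney classes and Hasse--Witt invariants}, J. reine angew. Math. 360 (1985).

\bibitem{FM} W. Fulton, R. MacPherson, \emph{Characteristic classes of direct image bundles for covering maps}, Ann. of Math. 125 (1987).

\bibitem{GMS} S. Garibaldi, A. Merkurjev, J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem{J1} J. F. Jardine, \emph{Universal Hasse--Witt classes}, Contemp. Math. 83 (1989).

\bibitem{J2} J. F. Jardine, \emph{Higher spinor classes}, Mem. Amer. Math. Soc. 110 (1994).

\bibitem{Kahn} B. Kahn, \emph{Classes de Stiefel--Whitney de formes quadratiques et de repr\'esentations galoisiennes r\'eelles}, Invent. Math. 78 (1984).

\bibitem{Pal} A. P\'al, \emph{A signature theorem in positive characteristic}, arXiv:2612.48657.

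\bibitem{Quillen} D. Quillen, \emph{The Adams conjecture}, Topology 10 (1971).

\bibitem{Saito} T. Saito, \emph{The second Stiefel--Whitney classes of $\ell$-adic representations of cohomology}, J. reine angew. Math. 681 (2013).

\bibitem{Serre} J.-P. Serre, \emph{L'invariant de Witt de la forme $\Tr(x^2)$}, Comment. Math. Helv. 59 (1984).

\bibitem{Serre2} J.-P. Serre, \emph{Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris 311 (1990).

\bibitem{Snaith} V. Snaith, \emph{Stiefel--Whitney classes of a symmetric bilinear form, a formula of Serre}, Canad. Math. Bull. 28 (1985).

\end{thebibliography}

\end{document}
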